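\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Ec}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\SM}{\partial_{SM,\theta}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Genericity of Sublinearly Morse Points]{A Sharp Criterion for Genericity of Sublinearly Morse Points}
\author{Claude}
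\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the sublinearly Morse boundary of a divergent transverse group has full Patterson--Sullivan measure, without assuming that the Bowen--Margulis--Sullivan measure is finite. The measure of this boundary is $0$ or $1$, according to the behavior of a series over excursions, and both values occur. In particular, Sullivan's conjecture on sublinear excursions for groups of divergence type is false, already for generic infinite covers of a closed hyperbolic surface.
\end{abstract}
\maketitle

\section{Introduction}

A quasi-geodesic in a higher rank symmetric space need not stay close to a geodesic. Kapovich--Leeb--Porti \cite{KLP} recovered a Morse lemma by requiring uniform regularity. Following the ideas of Qing--Rafi--Tiozzo \cite{QRT}, Wen \cite{W1} allowed sublinear errors in this requirement.

Let $G$ be a connected semisimple real Lie group with trivial center and no compact factors. Let $X=G/K$ be its symmetric space, $o=K$ the base point, and $\kappa$ the Cartan projection. Let $\theta$ be a symmetric set of simple roots such that $P_\theta$ contains no simple factor of $G$. This is the setting of the main theorem of \cite{W1}, except that we also allow rank one.

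\begin{defn}[{\cite[Definition 1.2]{W1}}]\label{def:SM}
A sequence $\{x_n\}\subset G$ is \emph{$P_\theta$-sublinearly Morse} if there are $a,C>0$ and a nondecreasing sublinear function $\psi$ such that:
\begin{enumerate}
\item $d_X(x_no,x_{n+1}o)\le\psi(d_X(x_0o,x_no))$;
\item the arclength parametrization $c:[0,\infty)\to X$ of $\bigcup_n[x_no,x_{n+1}o]$ satisfies $d_X(c(s),c(t))\ge (t-s)/C-\psi(t)$ for $s\le t$;
\item $\alpha(\kappa(x_i^{-1}x_j))\ge a\,d_X(x_io,x_jo)-\psi(d_X(x_0o,x_jo))$ for $i\le j$ and $\alpha\in\theta$.
\end{enumerate}
The \emph{sublinearly Morse boundary} $\SM(\Gamma)\subset\mathcal F_\theta=G/P_\theta$ of a discrete group $\Gamma$ is the set of limit flags of such sequences in $\Gamma$.
\end{defn}

Let $\Gamma$ be a non-elementary $P_\theta$-transverse group, and let $\phi\in\mathfrak a_\theta^*$ have finite critical exponent $\delta=\delta_\phi(\Gamma)$. Put $w(g)=e^{-\delta\phi(\kappa(g))}$. The group is \emph{$\phi$-divergent} if $\sum_{g\in\Gamma}w(g)=\infty$, and it then has a unique $\phi$-Patterson--Sullivan measure $\mu$ of dimension $\delta$. Wen's main theorem \cite[Theorem 6.1]{W1} says that $\mu(\SM(\Gamma))=1$ if, in addition, the Bowen--Margulis--Sullivan (BMS) measure is finite. Finiteness was proved for relatively Anosov groups in \cite{W1} and for positively recurrent groups in \cite{W2}. Related genericity theorems of Gekhtman--Qing--Rafi \cite{GQR} and Qing--Yang \cite{QY} also rest on finiteness or on a stronger condition.

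One would like to remove the finiteness hypothesis. In real hyperbolic space this is a conjecture of Sullivan. Write $\xi_t$ for the point at time $t$ on the ray $[o,\xi)$. Sullivan proved that
\begin{equation}\label{eq:sullivan}
d(\xi_t,\Gamma o)/t\longrightarrow0\quad\text{for $\mu$-almost every $\xi$}
\end{equation}
when the BMS measure is finite \cite[Corollary 19]{Su}, and conjectured the same for all groups of divergence type. The conjecture is discussed in \cite[\S6]{FM} and \cite{QY}, and is recorded as open in \cite{Ch}.

We show that the hypothesis cannot be removed, and we replace it by a necessary and sufficient condition. Let $\omega_\alpha$ be the fundamental weights and put
\[
|g|=\sum_{\alpha\in\theta}\omega_\alpha(\kappa(g)),\qquad W(T)=\sum_{g\in\Gamma,\ |g|\le T}w(g).
\]
The length $|g|$ is comparable to $d_X(o,go)$.

\begin{defn}[Excursions and defect]\label{def:defect}
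Let $\Ec_{R,N}$ be the set of $h\in\Gamma$ such that every $g\in\Gamma$ with $|g|+|g^{-1}h|\le|h|+R$ satisfies $\min\{|g|,|g^{-1}h|\}\le N$.

A \emph{chain} to $h$ is a sequence $e=x_0,x_1,\dots,x_k=h$ in $\Gamma$. Its steps are $u_j=x_{j-1}^{-1}x_j$, and we put $\ell_j=|u_1|+\dots+|u_j|$. The chain is \emph{$a$-regular} if $\alpha(\kappa(u_j))\ge a|u_j|$ for all $\alpha\in\theta$ and $1<j<k$. The \emph{defect} $D_{a,\eps}(h)$ is the least integer $D\ge0$ such that some $a$-regular chain to $h$ satisfies
\begin{equation}\label{eq:defect}
|u_j|+\bigl(\ell_j+|x_j^{-1}h|-|h|\bigr)\le\eps\ell_j+D\qquad(1\le j\le k).
\end{equation}
\end{defn}

Thus $\Ec_{R,N}$ consists of the elements whose geodesic avoids the orbit except near its ends. The defect measures how far $h$ is from being reached by short regular steps with a small detour. The one-step chain gives $D_{a,\eps}(h)\le\lceil|h|\rceil$.

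\begin{thm*}[Theorem \ref{thm:main}]
Let $\Gamma$ be non-elementary, $P_\theta$-transverse and $\phi$-divergent. Fix $R$ large, and then $N$ large. If there is $a>0$ such that
\[
\sum_{h\in\Ec_{R,N}}w(h)\,W\bigl(D_{a,\eps}(h)\bigr)<\infty\quad\text{for every }\eps>0,
\]
then $\mu(\SM(\Gamma))=1$. Otherwise $\mu(\SM(\Gamma))=0$.
\end{thm*}

The condition holds whenever the BMS measure is finite, so this contains Wen's theorem. When the BMS measure is infinite, both alternatives occur.

\begin{thm*}[Theorem \ref{thm:generic}]
Let $\Gamma_0$ be a $P_\theta$-Anosov non-abelian free group or closed orientable surface group with $\delta_\phi(\Gamma_0)<\infty$. A Baire generic subgroup $\Gamma<\Gamma_0$ of infinite index is $\phi$-divergent and has $\mu(\SM(\Gamma))=0$. A dense set of such subgroups is $\phi$-divergent, has infinite BMS measure, and has $\mu(\SM(\Gamma))=1$.
\end{thm*}

This gives Zariski dense examples in every $G$. It also disproves Sullivan's conjecture, with the largest possible rate of escape.

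\begin{cor*}[Corollary \ref{cor:sullivan}]
Every closed orientable hyperbolic surface has a cover $\Gamma\backslash\Hy^2$ with $\sum_{\gamma\in\Gamma}e^{-d(o,\gamma o)}=\infty$ and $\limsup_{t\to\infty}d(\xi_t,\Gamma o)/t=1$ for Lebesgue almost every $\xi$.
\end{cor*}

Corollary \ref{cor:rankone} characterizes the groups of divergence type that do satisfy \eqref{eq:sullivan}. We do not treat convergent groups. Our counterexamples are infinitely generated, and we do not know whether finitely generated ones exist.

The set $\Ec_{R,N}$ is modeled on the one used by Pit--Schapira \cite{PS}, and by Wen \cite{W2} in higher rank, to study finiteness of the BMS measure. The form of our series is suggested by the test of Kesten and Erickson \cite{Ke,Er} for sums of independent variables with infinite mean. Excursions are not independent, and the maximal inequality of Section \ref{sec:max} takes the place of independence.

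\section{Settings and Preliminaries}

The letters $C$ and $c$ denote positive constants that may change from line to line. They, and the constants in $\asymp$, depend only on the group, on $\phi$, and on the parameters already fixed.

\subsection{Lie Group Theory}
We abbreviate $\alpha(\kappa(g))$ and $\omega_\alpha(\kappa(g))$ to $\alpha(g)$ and $\omega_\alpha(g)$. For $g=k_1e^{\kappa(g)}k_2$ put $U_\theta(g)=k_1P_\theta$. Let $B_\theta$ be the partial Iwasawa cocycle, and let $\sigma_1\ge\sigma_2\ge\cdots$ denote singular values.

\begin{fact}[see {\cite[\S3]{GGKW}} and {\cite[Chapter 6]{BQ}}]\label{fact:tits}
For each $\alpha\in\theta$ there are a representation $\rho_\alpha$ of $G$ on a Euclidean space, a number $m_\alpha>0$, and continuous equivariant maps $\zeta_\alpha,\zeta^*_\alpha$ from $\mathcal F_\theta$ to the lines of this space and of its dual, such that:
\begin{enumerate}
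\item $\log\|\rho_\alpha(g)\|=m_\alpha\omega_\alpha(g)$ and $\log\frac{\sigma_1}{\sigma_2}(\rho_\alpha(g))=\alpha(g)$;
\item $\log\|\rho_\alpha(g)z\|=m_\alpha\omega_\alpha(B_\theta(g,\xi))$ for unit vectors $z\in\zeta_\alpha(\xi)$;
\item if $\min_{\alpha\in\theta}\alpha(g)>0$, the top left and right singular directions of $\rho_\alpha(g)$ are $\zeta_\alpha(U_\theta(g))$ and $\zeta_\alpha^*(U_\theta(g^{-1}))$;
\item $\zeta^*_\alpha(\xi)$ vanishes on $\zeta_\alpha(\xi)$, and $\zeta^*_\alpha(\eta)$ does not if $\eta$ is transverse to $\xi$.
\end{enumerate}
\end{fact}

Each $\omega_\alpha$ is nonnegative and subadditive on $G$. As $\theta$ is symmetric and meets every simple factor, $|g^{-1}|=|g|\asymp d_X(o,go)$. We measure distances in $G$ by $|x^{-1}y|$, and we put $\dist(g,H)=\min_{h\in H}|h^{-1}g|$ for discrete $H$.

Suppose that $|u_1|+\dots+|u_k|\le|u_1\cdots u_k|+E$. Then each $\omega_\alpha$ is additive on this product up to $E$. Since $\alpha(g)=2\log\|\rho_\alpha(g)\|-\log\|\wedge^2\rho_\alpha(g)\|$, we get
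\begin{equation}\label{eq:super}
\alpha(u_1\cdots u_k)\ge\alpha(u_1)+\dots+\alpha(u_k)-2m_\alpha E.
\end{equation}
Since $\phi$ is a combination of the $\omega_\alpha$, $\alpha\in\theta$, we also have $w(gh)\asymp w(g)w(h)$ when $|g|+|h|-|gh|$ is bounded. In particular this holds when $|g|$ or $|h|$ is bounded.

\subsection{Gromov Products}
A discrete group $\Gamma$ is \emph{$P_\theta$-transverse} if $\min_{\alpha\in\theta}\alpha(g)\to\infty$ as $|g|\to\infty$ in $\Gamma$, and distinct points of its limit set $\Lambda=\Lambda(\Gamma)\subset\mathcal F_\theta$ are transverse. From now on $\Gamma$ is such a group and is non-elementary. The set $\overline\Gamma=\Gamma\sqcup\Lambda$ is a compact metrizable space in which $g_n\to\xi$ means that $|g_n|\to\infty$ and $U_\theta(g_n)\to\xi$. The group acts continuously on $\overline\Gamma$ and minimally on $\Lambda$ \cite{CZZ,BCZZ}.

For $x,y\in\Gamma$ put
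\[
[x,y]_\alpha=\omega_\alpha(x^{-1})+\omega_\alpha(y)-\omega_\alpha(x^{-1}y),\qquad [x,y]=\sum_{\alpha\in\theta}[x,y]_\alpha=|x|+|y|-|x^{-1}y|.
\]

\begin{lemma}\label{lem:gromov}
Each $[\cdot,\cdot]_\alpha$ extends to a continuous function $\overline\Gamma^2\to[0,\infty]$ that is infinite exactly on the diagonal of $\Lambda$. Moreover:
\begin{enumerate}
\item for each $R$ there is $R^*$ such that $[x,z]\le R$ implies $\min\{[x,y],[y,z]\}\le R^*$, for all $x,y,z\in\overline\Gamma$;
\item there is $r_0$ such that for all $g,h\in\Gamma$ some $f\in\Gamma$ satisfies $|f|\le r_0$ and $|gf|+|h|\le|gfh|+r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\hat\rho=\rho_\alpha/\|\rho_\alpha\|$. Then $e^{-m_\alpha[x,y]_\alpha}=\|\hat\rho(x^{-1})\hat\rho(y)\|$. As $y\to\xi$, the operators $\hat\rho(y)$ accumulate only on rank one operators with image $\zeta_\alpha(\xi)$. As $x\to\eta$, the operators $\hat\rho(x^{-1})$ accumulate only on rank one operators with kernel $\ker\zeta^*_\alpha(\eta)$. Now Fact \ref{fact:tits}(4) gives the first assertion.

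If (1) failed, a limiting triple would have $x=y=z\in\Lambda$ and $[x,z]\le R$, which is impossible. Since $\Gamma$ fixes no point of $\Lambda$, every $(x,y)\in\overline\Gamma^2$ admits $f$ with $[f^{-1}x,y]<\infty$. By compactness, finitely many $f$ and one bound suffice. Taking $x=g^{-1}$ and $y=h$ gives (2).
\end{proof}

In particular, $[x_n,\xi]\to\infty$ implies $x_n\to\xi$. For $\xi\in\Lambda$ put
\[
\beta_\xi(g)=[g,\xi]-|g|=\lim_{y\to\xi}\bigl(|y|-|g^{-1}y|\bigr).
\]
This function is $1$-Lipschitz and satisfies $\beta_\xi(gh)=\beta_\xi(g)+\beta_{g^{-1}\xi}(h)$. Writing $[x,y]_g=[g^{-1}x,g^{-1}y]$ for $g\in\Gamma$, we have, for $x\in\Gamma$ and distinct $\eta,\xi\in\Lambda$,
\begin{equation}\label{eq:ident}
[x,\xi]_g=|g^{-1}x|+\beta_\xi(x)-\beta_\xi(g),\qquad[\eta,\xi]_g=[\eta,\xi]-\beta_\eta(g)-\beta_\xi(g).
\end{equation}
The \emph{shadow} of $g$ is
\[
\Oc_r(g)=\{\xi\in\Lambda:[e,\xi]_g\le r\}=\{\xi\in\Lambda:\beta_\xi(g)\ge|g|-r\}.
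\]

\subsection{Patterson--Sullivan Measures}
Assume from now on that $\Gamma$ is $\phi$-divergent. The measure $\mu$ is a probability measure on $\Lambda$ with $\mu(gA)=\int_Ae^{-\delta\phi(B_\theta(g,\xi))}d\mu(\xi)$. Let $\bar\mu$ be the corresponding measure for $\phi\circ\iota$, where $\iota$ is the opposition involution. Let $\Lambda^{(2)}$ be the set of pairs of distinct limit points.

\begin{fact}[{\cite[Theorem 1.4]{CZZ}, \cite[Theorem 1.8]{BCZZ}}]
The measures $\mu$ and $\bar\mu$ are unique and have no atoms. There is a $\Gamma$-invariant measure $\nu$ on $\Lambda^{(2)}$ with a positive continuous density with respect to $\bar\mu\otimes\mu$. The actions of $\Gamma$ on $(\Lambda,\mu)$ and $(\Lambda^{(2)},\nu)$ are ergodic.
\end{fact}

As there are no atoms, compactness gives $R_0$ such that $\{\xi:[x,\xi]\le R_0\}$ has $\mu$-measure and $\bar\mu$-measure at least $1/2$ for every $x\in\overline\Gamma$. We take $r_0\ge R_0$ in Lemma \ref{lem:gromov}. Put
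\[
n_r(\xi,T)=\#\{g\in\Gamma:|g|\le T,\ \xi\in\Oc_r(g)\}.
\]
The next lemma collects standard estimates in the form we need; compare \cite{Su,DOP,CZZ,BCZZ}.

\begin{lemma}\label{lem:shadow}
Let $r\ge R_0$.
\begin{enumerate}
\item If $gA\subset\Oc_r(g)$, then $\mu(gA)\asymp w(g)\mu(A)$. In particular $\mu(\Oc_r(g))\asymp w(g)$, and likewise $\bar\mu(\Oc_r(g))\asymp w(g^{-1})$.
\item If $\xi\in\Oc_r(g)$ and $x\in\Gamma$, then
\[
|g^{-1}x|\le\max\{\beta_\xi(g)-\beta_\xi(x),\ |x|-|g|\}+C.
\]
If also $\xi\in\Oc_r(x)$, then $|g^{-1}x|\le\bigl||x|-|g|\bigr|+C$.
\item We have $n_r(\xi,T)\le C(T+1)$ and $W(T+1)\le CW(T)$. The integrals of $n_r(\cdot,T)$ against $\mu$ and $\bar\mu$ are both $\asymp W(T)$.
\item If $H<\Gamma$ and $\Lambda(H)\neq\Lambda$, then $\sum_{h\in H}w(h)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $g^{-1}\Oc_r(g)=\{\xi:[g^{-1},\xi]\le r\}$, and $[g^{-1},\xi]_\alpha=\omega_\alpha(g)-\omega_\alpha(B_\theta(g,\xi))$ by Fact \ref{fact:tits}. Now use conformality.

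(2) By Lemma \ref{lem:gromov}(1), $[x,\xi]_g\le r^*$ or $[x,e]_g\le r^*$. Expanding these gives the two terms of the maximum.

(3) By (2), each $\xi$ lies in boundedly many $\Oc_r(g)$ with $T\le|g|\le T+1$. Integrate, using (1) and $W\ge1$.

(4) Choose a compact $V\subset\Lambda\setminus\Lambda(H)$ with $\mu(V)>0$. By compactness, $[h,\xi]\le r'$ on $H\times V$ for some $r'\geq R_0$. Hence $hV\subset\Oc_{r'}(h)$ and $\mu(hV)\asymp w(h)$. If $\xi\in V\cap hV$, then $2|h|-r'\le[h,\xi]\le r'$. So the sets $hV$ have bounded overlap.
\end{proof}

\section{The Sublinearly Morse Boundary}

Call a sequence $\{x_n\}\subset G$ an \emph{$a$-ray} if there are parameters $s_n\ge0$ such that, for $i\le j$ and $\alpha\in\theta$,
\[
1\le s_{j+1}-s_j=o(s_j),\qquad|x_i^{-1}x_j|\le s_j-s_i,\qquad\alpha(x_i^{-1}x_j)\ge a(s_j-s_i)-o(s_j).
\]
Here and below, errors $o(s_j)$ are uniform in $i\le j$.

\begin{lemma}\label{lem:ray}
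\begin{enumerate}
\item A point lies in $\SM(\Gamma)$ if and only if it is the limit of an $a$-ray in $\Gamma$ for some $a>0$.
\item If $\{x_n\}$ is an $a$-ray and $|x_n^{-1}x_n'|=o(s_n)$, then a subsequence of $\{x'_n\}$ is an $a/2$-ray.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given a sublinearly Morse sequence, put $s_n=\sum_{i<n}|x_i^{-1}x_{i+1}|$. Condition (1) of Definition \ref{def:SM} gives $s_{n+1}-s_n=o(s_n)$, and conditions (2) and (3) give the bound on $\alpha$. Delete terms to make the increments at least $1$. Conversely, an $a$-ray satisfies $|x_i^{-1}x_j|\ge c(s_j-s_i)-o(s_j)$, because $\alpha\le C|\cdot|$. So $s_j$ is eventually comparable both to $d_X(x_0o,x_jo)$ and to the arclength up to $x_j$, and the three conditions follow.

(2) Let $\psi\ge1$ be nondecreasing and sublinear with $|x_n^{-1}x'_n|\le\psi(s_n)$. Let $n_{k+1}$ be the least index with $s_{n_{k+1}}-s_{n_k}\ge2\psi(s_{n_{k+1}})$. Then $s_{n_{k+1}}/s_{n_k}\to1$, and we may use the parameters $2s_{n_k}$.
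\end{proof}

The following is a horofunction version of the sublinearly Morse lemma of \cite[\S8]{W1}. We need uniformity in $i$, so we give a direct proof. It uses singular value estimates of the kind found in \cite{BPS}.

\begin{prop}\label{prop:morse}
If an $a$-ray $\{x_n\}\subset\Gamma$ converges to $\xi$, then for $i\le j$
\[
|x_i^{-1}x_j|=\beta_\xi(x_j)-\beta_\xi(x_i)+o(s_j).
\]
\end{prop}

\begin{proof}
For an invertible matrix $A$, let $u(A)$ and $v(A)$ be unit top left and right singular vectors, and put $q(A)=\sigma_2(A)/\sigma_1(A)$. The matrix $A/\|A\|$ is within $q(A)$ of $u(A)v(A)^T$. Hence
\begin{equation}\label{eq:lin}
\|AB\|\le\|A\|\|B\|\bigl(|\langle v(A),u(B)\rangle|+q(A)+q(B)\bigr).
\end{equation}
The component of $u(AB)$ orthogonal to $u(A)$ has norm at most $\sigma_2(A)\|B\|/\|AB\|$. Together with its transposed version, this gives
\begin{align*}
\sin\angle(u(A),u(AB))&\le q(A)\|B\|\|B^{-1}\|,\\
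\sin\angle(v(B),v(AB))&\le q(B)\|A\|\|A^{-1}\|.
\end{align*}

Fix $\alpha\in\theta$. Put $A_{ij}=\rho_\alpha(x_i^{-1}x_j)$ and choose unit vectors $z_l\in\zeta_\alpha(x_l^{-1}\xi)$. Sum the last two inequalities over single steps of the ray. Since the parameters increase by at least $1$, for $i\le m\le l\le k$ we obtain
\begin{equation}\label{eq:angles}
\begin{split}
\sin\angle(u(A_{lk}),z_l)&\le e^{-a(s_k-s_l)+o(s_k)},\\
\sin\angle(v(A_{ml}),v(A_{il}))&\le e^{-a(s_l-s_m)+o(s_l)}.
\end{split}
\end{equation}
Put $b(i,l)=\log\|A_{il}\|-\log\|A_{il}z_l\|\ge0$. The sum over $\alpha$ of $b(i,j)/m_\alpha$ equals $[x_i,\xi]_{x_j}$. By \eqref{eq:ident}, it suffices to show that $b(i,j)=o(s_j)$. Note that
\[
|\langle v(A_{il}),z_l\rangle|\le e^{-b(i,l)},\qquad b(i,l)\ge b(i,j)-C(s_l-s_j)\quad(l\ge j).
\]

Suppose that $b(i,j)\ge2\eps s_j$ for pairs $i\le j$ with $j$ arbitrarily large, and write $s=s_j$. Choose $0<\lambda\le\eps/a$, independent of the pair, so that $b(i,l)\ge\eps s$ whenever $s_l\in J=[s,s+\lambda s]$. For $m\le l\le k$ with parameters in $J$, \eqref{eq:lin} and \eqref{eq:angles} give
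\[
\log\|A_{mk}\|\le\log\|A_{ml}\|+\log\|A_{lk}\|-a\min\{s_l-s_m,\,s_k-s_l\}+o(s).
\]
Fix $p$ and bisect $J$ successively $p$ times, replacing each division point, and each endpoint, by a parameter in $J$ within $o(s)$ of it. Each of the $p$ levels saves $a\lambda s/2-o(s)$. If $m$ and $k$ are the extreme indices, then
\[
0\le\log\|A_{mk}\|\le C\lambda s-pa\lambda s/2+o(s),
\]
where $C$ does not depend on $p$. This is false for $p>2C/a$.
\end{proof}

Taking $i=0$ shows that, along an $a$-ray converging to $\xi$,
\begin{equation}\label{eq:along}
\beta_\xi(x_n)\sim|x_n|\asymp s_n,\qquad\beta_\xi(x_{n+1})\sim\beta_\xi(x_n).
\end{equation}

\begin{cor}\label{cor:near}
If an $a$-ray in $\Gamma$ converges to $\xi$ and $r$ is fixed, then every $g\in\Gamma$ with $\xi\in\Oc_r(g)$ is within $o(|g|)$ of the ray.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:shadow}(2) to the first $x_n$ with $\beta_\xi(x_n)\ge|g|$.
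\end{proof}

\begin{prop}\label{prop:nec}
Let an $a$-ray in $\Gamma$ converge to $\xi$, and fix $r$ and $\eps>0$. If $\xi\in\Oc_r(g)\cap\Oc_r(g')$, $|g|\le|g'|$, and $|g|$ is large enough, then $D_{a/2,\eps}(g^{-1}g')\le|g|/2$.
\end{prop}

\begin{proof}
Define $\lambda>1$ by $2(\lambda-1)=\min\{\eps,1/4\}$. Let $y_j$ be the first term of the ray with $\beta_\xi(y_j)\ge\lambda^j$. By \eqref{eq:along} and Proposition \ref{prop:morse},
\[
\beta_\xi(y_j)\sim|y_j|\sim\lambda^j,\qquad|y_{j-1}^{-1}y_j|\sim\lambda^j-\lambda^{j-1}.
\]
Hence $\alpha(y_{j-1}^{-1}y_j)\ge\frac a2|y_{j-1}^{-1}y_j|$ for large $j$ and all $\alpha\in\theta$.

Let $\lambda^{p-1}\le|g|<\lambda^p$ and $\lambda^q\le|g'|<\lambda^{q+1}$. If $q<p$, then $|g^{-1}g'|\le(\lambda-1)|g|+C$ by Lemma \ref{lem:shadow}(2), and the one-step chain suffices. Otherwise translate the sequence $g,y_p,\dots,y_q,g'$ by $g^{-1}$. This is an $a/2$-regular chain. Lemma \ref{lem:shadow}(2) gives
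\[
|g^{-1}y_p|\le\lambda^p-|g|+o(\lambda^p),\qquad|y_j^{-1}g'|\le|g'|-\lambda^j+o(\lambda^j)\quad(p\le j\le q).
\]
So the length $\ell$ of the chain up to $y_j$ lies between $\lambda^j-|g|$ and $\lambda^j-|g|+o(\lambda^j)$. Also $|g^{-1}g'|\ge|g'|-|g|$. Therefore the left side of \eqref{eq:defect} at $y_j$ is at most
\[
(\lambda-1)\lambda^j+o(\lambda^j)\le2(\lambda-1)(\ell+|g|)\le\eps\ell+|g|/4.
\]
The same bound, with $j=q$, holds at $g'$.
\end{proof}

\section{Excursions}

\subsection{The Return Map}\label{sec:return}
Fix $r\ge2R_0$ and let $Y=Y_r=\{(\eta,\xi):[\eta,\xi]\le r\}$. This is a compact subset of $\Lambda^{(2)}$, so $\nu\asymp\bar\mu\otimes\mu$ on it.

Suppose that $y=(\eta,\xi)$ and $g^{-1}y$ both lie in $Y$. Then $|\beta_\eta(g)+\beta_\xi(g)|\le r$ by \eqref{eq:ident}. By Lemma \ref{lem:gromov}(1), $\xi$ or $\eta$ lies in $\Oc_{r^*}(g)$. Hence
\begin{equation}\label{eq:time}
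|g|\le|\beta_\xi(g)|+C.
\end{equation}
It follows that $\xi\in\Oc_C(g)$ if $\beta_\xi(g)\ge0$, and that $\eta\in\Oc_C(g)$ if $\beta_\xi(g)\le0$. In the other direction, \eqref{eq:ident} shows that
\begin{equation}\label{eq:hit}
y\in Y_{r/2}\ \text{ and }\ \xi\in\Oc_{r/2}(g)\quad\Longrightarrow\quad g^{-1}y\in Y_r.
\end{equation}

If $g$ fixes $\xi$ and $\beta_\xi(g)>0$, then $g^n\to\xi$. This happens for only countably many $\xi$, and we discard them. Then $\beta_\xi$ vanishes on the stabilizer of $y$. By \eqref{eq:time}, stabilizers of points of $Y$ consist of elements of bounded length.

Order $\Gamma y\cap Y$ by giving $g^{-1}y$ the time $\beta_\xi(g)$, and break ties with a fixed Borel linear order on $Y$. By the cocycle identity, the order depends only on the orbit. By \eqref{eq:time}, a time interval of length $1$ contains boundedly many points. The set of points that are last, or first, in their orbit meets each orbit at most twice. It is null, because $\nu$ is ergodic and has no atoms.

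So the successor map $S:Y\to Y$ is almost everywhere defined and invertible. It preserves $\nu$, since it is piecewise given by elements of $\Gamma$. It is ergodic, since its orbits are the sets $\Gamma y\cap Y$. Choose a Borel map $h$ with $Sy=h(y)^{-1}y$, and for $n\in\Z$ put
\[
g_0=e,\qquad h_n=h(S^{n-1}y),\qquad g_n=g_{n-1}h_n,\qquad t_n=\beta_\xi(g_n).
\]
Then $S^ny=g_n^{-1}y$, and $t_n$ is the Birkhoff sum of $\tau=t_1\ge0$. By \eqref{eq:time},
\begin{equation}\label{eq:add}
t_j-t_i\le|g_i^{-1}g_j|\le t_j-t_i+C\qquad(i\le j).
\end{equation}

\begin{lemma}\label{lem:exc}
Given $R$, there are $r$ and $N_0$ such that $h(y)\in\Ec_{R,N}$ for almost every $y\in Y_r$ and all $N\ge N_0$.
\end{lemma}

\begin{proof}
Take $r\ge\max\{2R_0,(R^*)^*\}$ and write $h=h(y)$. Suppose that $[e,h]_g\le R$ and that $|g|$ and $|g^{-1}h|$ are both large. Since $\beta_\xi(h)\ge|h|-C$, we have
\[
\beta_\xi(g)\ge|g|-C,\qquad\beta_\xi(h)-\beta_\xi(g)\ge|g^{-1}h|-C.
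\]
Also $\beta_\eta(g)\le r-\beta_\xi(g)$. By \eqref{eq:ident}, both $[e,\eta]_g$ and $[h,\xi]_g$ are large. Two applications of Lemma \ref{lem:gromov}(1) give $[\eta,h]_g\le R^*$ and then $[\eta,\xi]_g\le r$. So $g^{-1}y$ lies in $Y$, strictly between $y$ and $Sy$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:dich}
One of the following holds.
\begin{enumerate}
\item[(a)] $\int\tau\,d\nu<\infty$ and $\liminf W(T)/T>0$. For almost every $y$, the sequence $\{g_{Mn}\}$ is an $a$-ray converging to $\xi$, with parameters $s_n\asymp n$, for some $M$ and $a$.
\item[(b)] $\int\tau\,d\nu=\infty$ and $W(T)=o(T)$. For almost every $y$, we have $n=o(t_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau$ is not integrable, then $t_n/n\to\infty$ by Birkhoff's theorem. By \eqref{eq:hit}, $n_{r/2}(\xi,T)=o(T)$ for almost every $\xi$. Lemma \ref{lem:shadow}(3) and bounded convergence give $W(T)=o(T)$.

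If $\tau$ is integrable, then $t_n\sim cn$ with $c>0$. So $\liminf n_C(\xi,T)/T>0$ almost everywhere, and Fatou's lemma gives $\liminf W(T)/T>0$. Put $x_n=g_{Mn}$. The lengths $|x_n^{-1}x_{n+1}|$, and hence the numbers $\alpha(x_n^{-1}x_{n+1})$, are uniformly large when $M$ is large. By \eqref{eq:super} and \eqref{eq:add}, we can therefore fix $M$ so that $\alpha(x_i^{-1}x_{j+1})\ge\alpha(x_i^{-1}x_j)+1$ for $i\le j$. Thus $\alpha(x_i^{-1}x_j)\ge j-i$. The parameters $s_n=t_{Mn}+Cn$ are asymptotically linear in $n$, and they make $\{x_n\}$ an $a$-ray.
\end{proof}

\begin{rmk}\label{rmk:bms}
Case (a) holds exactly when the BMS measure of \cite{W1} is finite. That measure lives on the geodesic flow of a properly convex domain, in which the displacement of $g$ is comparable to $|g|$ up to additive and multiplicative constants \cite[Theorem 3.1]{W1}. The flow is conservative and ergodic \cite{CZZ}. So almost every ray spends a positive proportion of its time near an orbit if the measure is finite, and a zero proportion otherwise. The number of orbit points near the initial segment of length $T$ is $O(T)$. By the shadow lemma \cite[Proposition 7.1]{CZZ}, its integral is comparable to $W$, up to a linear change of $T$. Now argue as in Lemma \ref{lem:dich}.
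\end{rmk}

\subsection{A Maximal Inequality}\label{sec:max}
The point of the next lemma is the factor $W(T_0)/T_0$, which is small in case (b).

\begin{lemma}\label{lem:max}
Let $r\ge R_0$, $T_0\ge1$ and $\lambda>0$, and let $F\ge0$ be $\mu$-integrable. Let $A_0$ be the set of $\xi$ such that
\[
\sum_{|g|\le T,\ \xi\in\Oc_r(g)}F(g^{-1}\xi)>\lambda T\quad\text{for some }T\ge T_0.
\]
Then $\mu(A_0)\le C\,\dfrac{W(T_0)}{\lambda T_0}\displaystyle\int F\,d\mu$, with $C$ independent of $F$, $T_0$ and $\lambda$.
\end{lemma}

\begin{proof}
Use the return map of $Y=Y_{2r}$, and view $F$ as a function on $Y$ through the second coordinate. Put $A=\{(\eta,\xi)\in Y_r:\xi\in A_0\}$, so that $\nu(A)\asymp\mu(A_0)$. We may assume that this is positive.

Let $n^-(y)$ be the number of $j$ with $-T_0\le t_j\le0$. By \eqref{eq:time}, $n^-(y)\le n_C(\eta,T_0+C)$, and this bound depends only on $\eta$. Lemma \ref{lem:shadow}(3) gives
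\[
\int_An^-\,d\nu\le C_1W(T_0)\,\nu(A).
\]
So $A'=\{y\in A:n^-(y)\le2C_1W(T_0)\}$ has measure at least $\nu(A)/2$. An orbit visits $A'$ at most $2C_1W(T_0)$ times in any time interval of length $T_0$, as one sees by evaluating $n^-$ at the last visit.

Let $y\in A'$, take $T$ as in the definition of $A_0$, and put $I=\{j:-r\le t_j\le T\}$. This is an interval of integers containing $0$. By \eqref{eq:hit} and the bound on stabilizers,
\[
\sum_{j\in I}F(S^jy)>c\lambda T,\qquad\text{whereas}\qquad\sum_{j\in I}1_{A'}(S^jy)\le CW(T_0)\frac T{T_0}.
\]
Put $\lambda'=c'\lambda T_0/W(T_0)$, with $c'>0$ a small constant, and $f=F-\lambda'1_{A'}$. Then the sum of $f(S^jy)$ is positive over $I\cap[0,\infty)$ or over $I\cap(-\infty,0]$.

Let $E^\pm$ be the set where some Birkhoff sum of $f$ for $S^{\pm1}$ is positive. The maximal ergodic theorem says that $\int_{E^\pm}f\,d\nu\ge0$. As $A'\subset E^+\cup E^-$, we conclude that $\lambda'\nu(A')\le2\int_YF\,d\nu\le C\int F\,d\mu$.
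\end{proof}

\subsection{Sums over Excursions}
Let $\Ec=\Ec_{R,N}$, let $D:\Ec\to\N$ be any function, and put
\[
\Sigma(D)=\sum_{h\in\Ec}w(h)W(D(h)).
\]

\begin{prop}\label{prop:conv}
Choose $r$ and $N$ as in Lemma \ref{lem:exc}. If case {\rm(b)} holds and $\Sigma(D)<\infty$, then for almost every $y\in Y_r$
\[
D(h_1)+\dots+D(h_n)=o(t_{n-1}).
\]
\end{prop}

\begin{proof}
Let $r'\geq R_0$ be at least the constant in \eqref{eq:add}. Say that $(g,h)\in\Gamma\times\Ec$ \emph{occurs at $\xi$} if $\xi\in\Oc_{r'}(g)\cap g\Oc_{r'}(h)$. The pairs $(g_{i-1},h_i)$ with $1\le i\le n$ are distinct, occur at $\xi$, and satisfy $|g_{i-1}|\le t_{n-1}+C$. So it suffices to show, for almost every $\xi$, that the sum of $D(h)$ over the occurring pairs with $|g|\le T$ is $o(T)$.

A pair occurs on a set of measure at most $Cw(g)w(h)$. The sum of these bounds over the pairs with $|g|\le D(h)$ is $C\Sigma(D)$. By Borel--Cantelli, only finitely many such pairs occur at almost every $\xi$. We may ignore them.

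Let $T_j$ be the least positive integer with $W(T_j)\le2^{-j}T_j$. It exists in case (b), and $T_j\ge2^j$. Put
\[
F_j=\sum_{h\in\Ec,\ D(h)<T_{j+1}}D(h)\,1_{\Oc_{r'}(h)}.
\]
If $1\le D(h)<T_{j+1}$, then $2^{-j}<2W(D(h))/D(h)$ by minimality of $T_{j+1}$. Summing a geometric series, we get
\[
\sum_j\frac{W(T_j)}{T_j}\int F_j\,d\mu\le C\sum_{h\in\Ec}w(h)D(h)\sum_{j:\,D(h)<T_{j+1}}2^{-j}\le4C\,\Sigma(D).
\]
Fix $\lambda>0$. By Lemma \ref{lem:max} and Borel--Cantelli, for almost every $\xi$ and all large $j$,
\[
\sum_{|g|\le T,\ \xi\in\Oc_{r'}(g)}F_j(g^{-1}\xi)\le\lambda T\qquad\text{for all }T\ge T_j.
\]
If $T_j\le T<T_{j+1}$, the left side counts every occurring pair with $D(h)<|g|\le T$. Let $\lambda\to0$ along a sequence.
\end{proof}

\begin{prop}\label{prop:div}
There is $R_1$ with the following property. Suppose that $R\ge R_1$ and $\Sigma(D)=\infty$. Then for all $\xi$ in a Borel set of positive measure, there are pairs $(g,h)\in\Gamma\times\Ec$, with $|g|$ arbitrarily large, such that
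\[
\xi\in\Oc_{2r_0}(g)\cap\Oc_{2r_0}(gh),\qquad|g|\le|gh|,\qquad|g|\le D(h)+r_0.
\]
\end{prop}

\begin{proof}
Let $C_0$ be the constant of Lemma \ref{lem:shadow}(2) for $r=2r_0$, and put $R_1=2C_0$.

\medskip\noindent\emph{Claim.} Let $h\in\Ec$ and $|g|\le|x|\le|gh|$. If the $2r_0$-shadows of $g$, $x$ and $gh$ have a common point, then $x$ is within $N$ of $g$ or of $gh$.

\medskip
Indeed, $|g^{-1}x|+|x^{-1}gh|\le|gh|-|g|+2C_0\le|h|+R$, and the definition of $\Ec$ applies.

Fix $n\ge r_0$. Choose a finite set $H\subset\{h\in\Ec:|h|\ge n\}$ with $\Sigma_H:=\sum_{h\in H}w(h)W(D(h))\ge1$. Call $(g,h)\in\Gamma\times H$ \emph{admissible} if
\[
|g|+|h|\le|gh|+r_0\quad\text{and}\quad|g|\le D(h)+r_0.
\]
For such a pair, $|g|\le|gh|$ and $\Oc_{r_0}(gh)\subset\Oc_{2r_0}(g)$, and $\mu(\Oc_{r_0}(gh))\asymp w(g)w(h)$. Let $Z$ be the sum of $1_{\Oc_{r_0}(gh)}$ over the admissible pairs. Lemmas \ref{lem:gromov}(2) and \ref{lem:shadow}(3) give $\int Z\,d\mu\asymp\Sigma_H$.

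To bound $\int Z^2d\mu$, consider admissible pairs $(g,h)$ and $(g',h')$ such that $|gh|\le|g'h'|$ and $\Oc_{r_0}(gh)$ meets $\Oc_{r_0}(g'h')$.

\emph{Case 1:} $|gh|\le|g'|+N$. Put $k=(gh)^{-1}g'$. By Lemma \ref{lem:shadow}(2), $|gh|+|k|\le|g'|+C$. Hence $|k|\le D(h')+C$ and $w(g'h')\asymp w(g)w(h)w(k)w(h')$. Summing over $(g,h,k,h')$ bounds the total contribution by $C\Sigma_H^2$.

\emph{Case 2:} $|gh|>|g'|+N$. By the claim, $x=gh$ is within $N$ of $g'h'$. For a given $x$, let $(g'',h'')$ be an admissible pair with product $x$ and $|g''|$ minimal. By the claim, $g$ is within $N$ of $g''$ or of $x$. So $(g',h')$ leaves boundedly many choices for $(g,h)$, and the total contribution is at most $C\Sigma_H$.

By Cauchy--Schwarz, $\mu(Z>0)\ge c$, with $c$ independent of $n$. So a set of $\xi$ of measure at least $c$ has pairs as in the statement with $|h|$ arbitrarily large. For a given $\xi$, the claim shows that one $g$ cannot be paired with infinitely many $h$. Hence $|g|$ is unbounded as well.
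\end{proof}

\section{Main Theorem}

\begin{thm}[Main Theorem]\label{thm:main}
Let $\Gamma$ be a non-elementary $P_\theta$-transverse group that is $\phi$-divergent, with $\delta_\phi(\Gamma)<\infty$. Let $R\ge R_1$ and $N\ge N_0(R)$. If
\begin{equation}\label{eq:crit}
\text{there is $a>0$ such that }\sum_{h\in\Ec_{R,N}}w(h)W\bigl(D_{a,\eps}(h)\bigr)<\infty\text{ for all }\eps>0,
\end{equation}
then $\mu(\SM(\Gamma))=1$. If \eqref{eq:crit} fails, then $\mu(\SM(\Gamma))=0$. Condition \eqref{eq:crit} holds whenever the BMS measure is finite.
\end{thm}

Use the return map given by Lemma \ref{lem:exc}.

\subsection{Concatenating Chains}

\begin{prop}\label{prop:suff}
Let $y=(\eta,\xi)\in Y$ and $a>0$. Suppose that $n=o(t_n)$, and that $\sum_{i\le n}D_{a,\eps}(h_i)=o(t_{n-1})$ for every $\eps>0$. Then $\xi\in\SM(\Gamma)$.
\end{prop}

\begin{proof}
The defect is nonincreasing in $\eps$. So we can choose $\eps_i\downarrow0$ so slowly that the numbers $D_i=D_{a,\eps_i}(h_i)$ satisfy $\sum_{i\le n}D_i=o(t_{n-1})$. Take an $a$-regular chain to $h_i$ realizing $D_i$, translate it by $g_{i-1}$, and concatenate these chains. We get a sequence $\{x_j\}$ in $\Gamma$, with steps $u_j$ and lengths $s_j=|u_1|+\dots+|u_j|$.

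Suppose that $u_j$ belongs to the $n$-th chain. For $i\le n$, let $L_i$ be the length of the part of the $i$-th chain traversed up to $x_j$. With $C$ as in \eqref{eq:add}, put
\[
E_j=\sum_{i\le n}(\eps_iL_i+D_i+C).
\]
Since $s_j=\sum L_i\ge t_{n-1}$, we have $E_j=o(s_j)$. From \eqref{eq:defect} we obtain three estimates.

First, $|u_j|\le E_j$. Second, only the first and last step of a chain can be irregular, so the irregular steps among $u_1,\dots,u_j$ have total length at most $2E_j$. Third, for $i<n$,
\[
L_i\le|h_i|+\eps_iL_i+D_i\le t_i-t_{i-1}+\eps_iL_i+D_i+C,
\]
while
\[
\beta_\xi(x_j)\ge t_n-|x_j^{-1}g_n|\ge t_{n-1}+L_n-(\eps_nL_n+D_n+C).
\]
Adding these gives $\beta_\xi(x_j)\ge s_j-E_j$. In particular $x_j\to\xi$.

For $i\le j$ it follows that $|x_i^{-1}x_j|\ge|x_j|-s_i\ge s_j-s_i-E_j$. By \eqref{eq:super} and the second estimate,
\[
\alpha(x_i^{-1}x_j)\ge\sum_{i<l\le j}\alpha(u_l)-2m_\alpha E_j\ge a(s_j-s_i)-(2a+2m_\alpha)E_j.
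\]
After deleting terms to make the increments of $s_j$ at least $1$, we have an $a$-ray. Apply Lemma \ref{lem:ray}(1).
\end{proof}

\subsection{Proof of Main Theorem}
Suppose that \eqref{eq:crit} holds. In case (a) of Lemma \ref{lem:dich}, we have $\xi\in\SM(\Gamma)$ for almost every $(\eta,\xi)\in Y$. In case (b), the same follows from Propositions \ref{prop:conv} and \ref{prop:suff}. Every fiber $\{\eta:(\eta,\xi)\in Y\}$ has positive $\bar\mu$-measure, so $\mu(\SM(\Gamma))=1$.

Suppose that \eqref{eq:crit} fails, and fix $a>0$. Let $Z_a$ be the set of limits of $a$-rays in $\Gamma$. This set is $\Gamma$-invariant. For some $\eps>0$ we have $\Sigma(D_{a/2,\eps})=\infty$. By Proposition \ref{prop:nec}, the set of positive measure given by Proposition \ref{prop:div} is disjoint from $Z_a$. So is the union of its $\Gamma$-translates, which is conull by ergodicity. Thus $Z_a$ is null, and so is $\SM(\Gamma)=\bigcup_{k\ge1}Z_{1/k}$.

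Finally, if the BMS measure is finite, we are in case (a) by Remark \ref{rmk:bms}. Then $\SM(\Gamma)$ has full measure, so \eqref{eq:crit} cannot fail.\qed

\section{Subgroups with Infinite BMS Measure}

In this section $\Gamma_0$ is non-elementary, $P_\theta$-transverse and $\phi$-divergent. The objects $\delta,w,\Lambda,\mu,\nu,S,g_n$ are those of $\Gamma_0$. Call a subgroup $\Gamma<\Gamma_0$ \emph{recurrent} if $\sum_{\gamma\in\Gamma}w(\gamma)=\infty$. Such a subgroup is $\phi$-divergent with critical exponent $\delta$. Its limit set is $\Lambda$, by Lemma \ref{lem:shadow}(4). By uniqueness, its Patterson--Sullivan measures are $\mu$ and $\bar\mu$.

\subsection{Normal Subgroups}

\begin{prop}\label{prop:normal}
Suppose that $\Gamma_0$ has finite BMS measure and that $\Gamma$ is a recurrent normal subgroup. Then $\mu(\SM(\Gamma))=1$. If $\Gamma$ has infinite index, its BMS measure is infinite.
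\end{prop}

\begin{proof}
By normality, $g\mapsto\dist(g,\Gamma)$ is subadditive. As $\tau$ is integrable, Kingman's theorem shows that $\dist(g_n,\Gamma)/n$ converges almost everywhere. Now apply Section \ref{sec:return} to $\Gamma$. For almost every $y\in Y$, there are $\gamma\in\Gamma$ with $\gamma^{-1}y\in Y$ and $\beta_\xi(\gamma)$ arbitrarily large. Each of them is boundedly close to some $g_n$, so the limit is $0$.

Thus the ray $\{g_{Mn}\}$ of Lemma \ref{lem:dich}(a) is within $o(n)$ of a sequence in $\Gamma$. Along this sequence $\beta_\xi\to\infty$, so it converges to $\xi$. By Lemma \ref{lem:ray}, $\xi\in\SM(\Gamma)$.

By Remark \ref{rmk:bms}, we may test finiteness for $\Gamma$ in the convex domain of $\Gamma_0$. There the BMS measure of $\Gamma$ is the lift of that of $\Gamma_0$ to a regular cover with group $\Gamma_0/\Gamma$. It is infinite if this group is infinite.
\end{proof}

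\subsection{Generic Subgroups of Anosov Groups}
Now let $\Gamma_0$ be $P_\theta$-Anosov with $\delta_\phi(\Gamma_0)<\infty$. Assume that it is a non-abelian free group or the fundamental group of a closed orientable surface of genus at least two.

We use the following standard facts. The group $\Gamma_0$ is $\phi$-divergent, its word length is quasi-isometric to $|\cdot|$, and $\overline{\Gamma}_0$ is its Gromov compactification; see \cite{GGKW,CZZ}. A finitely generated subgroup is quasiconvex, has a proper limit set if its index is infinite, and is an intersection of finite index subgroups by the theorems of Hall and Scott \cite{Ha,Sc}.

By Lemma \ref{lem:gromov} and compactness, $[x,y]_g$ is uniformly bounded when $g$ lies on a word geodesic between $x,y\in\overline\Gamma_0$. So $\Ec_{R,N}$ is finite for large $R$. By Lemma \ref{lem:exc}, we may assume that $h(y)$ takes finitely many values. In particular the BMS measure is finite.

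Let $\mathcal S\subset\{0,1\}^{\Gamma_0}$ be the space of subgroups of infinite index. It is compact, because finite index subgroups are isolated among all subgroups. Its finitely generated members are dense.

For $\xi\in\Lambda$, choose a word geodesic ray $\gamma_n(\xi)$ from $e$ to $\xi$, in a Borel way. For some $r$ we have $\xi\in\Oc_r(\gamma_n(\xi))$ for all $n$ and $\xi$.

\begin{thm}\label{thm:generic}
There is a dense $G_\delta$ set of $\Gamma\in\mathcal S$ that are recurrent and satisfy
\begin{equation}\label{eq:escape}
\limsup_{n\to\infty}\frac{\dist(\gamma_n(\xi),\Gamma)}{|\gamma_n(\xi)|}=1\quad\text{for $\mu$-almost every }\xi.
\end{equation}
For these groups $\mu(\SM(\Gamma))=0$. There is also a dense set of $\Gamma\in\mathcal S$ that are recurrent, have infinite BMS measure, and satisfy $\mu(\SM(\Gamma))=1$.
\end{thm}

We first construct recurrent subgroups.

\begin{lemma}\label{lem:rec}
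Let $H\in\mathcal S$ be finitely generated, and let $E\subset\Gamma_0\setminus H$ be finite. There are a finite index subgroup $L\supset H$ disjoint from $E$, and a nonzero $\chi\in\Hom(L,\Z)$ vanishing on $H$, such that $\ker\chi$ is recurrent.
\end{lemma}

\begin{proof}
There are finite index subgroups $L\supset H$, disjoint from $E$, of arbitrarily large index. Choose one whose first Betti number satisfies $b_1(L)>b_1(H)+b_1(\Gamma_0)$. Let $Q=L\backslash\Gamma_0$, and let $\varsigma:Q\to\Gamma_0$ be a section with $\varsigma(L)=e$. For $\chi\in\Hom(L,\Z)$ put
\[
c_\chi(x,g)=\chi\bigl(\varsigma(x)\,g\,\varsigma(xg)^{-1}\bigr).
\]
Then $c_\chi(x,gg')=c_\chi(x,g)+c_\chi(xg,g')$. So the transfer $g\mapsto\sum_{x\in Q}c_\chi(x,g)$ lies in $\Hom(\Gamma_0,\Z)$, and it depends linearly on $\chi$. By the choice of $L$, some $\chi\ne0$ vanishes on $H$ and has zero transfer.

The map $\hat S(y,x)=(Sy,xh(y))$ of $Y\times Q$ preserves the product of $\nu$ with counting measure. As $\Gamma_0$ is torsion free, almost every $y$ has trivial stabilizer. So the orbits of $\hat S$ are the fibers of $(y,x)\mapsto L\varsigma(x)y$. The group $L$ has finite index, hence is recurrent and acts ergodically on $(\Lambda^{(2)},\nu)$. Therefore $\hat S$ is ergodic.

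The function $c_\chi(x,h(y))$ is bounded and integer valued. It has mean zero because the transfer vanishes, and its Birkhoff sums are $c_\chi(x,g_n)$. Atkinson's theorem \cite{At} says that the Birkhoff sums of an integrable function of mean zero over an ergodic probability preserving map return arbitrarily close to $0$ infinitely often, almost surely. So, for almost every $y$, we have $g_n\varsigma(Lg_n)^{-1}\in\ker\chi$ for infinitely many $n>0$.

Thus, for a fixed $r'$, almost every $\xi$ lies in $\Oc_{r'}(\gamma)$ for infinitely many $\gamma\in\ker\chi$. By Borel--Cantelli and Lemma \ref{lem:shadow}(1), $\ker\chi$ is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The groups $\ker\chi$ of Lemma \ref{lem:rec} are dense in $\mathcal S$. Proposition \ref{prop:normal}, applied to $\ker\chi\lhd L$, proves the last assertion. It also follows that the open sets
\[
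\mathcal B_k=\Bigl\{\Gamma\in\mathcal S:\sum_{\gamma\in\Gamma}w(\gamma)>k\Bigr\}
\]
are dense.

Let $\mathcal A_k$ be the set of $\Gamma\in\mathcal S$ such that, for some $n\ge k$,
\[
\mu\bigl\{\xi:\dist(\gamma_n(\xi),\Gamma)\ge(1-1/k)|\gamma_n(\xi)|\bigr\}>1-2^{-k}.
\]
The number $\dist(g,\Gamma)$ depends only on which elements of length at most $2|g|$ belong to $\Gamma$. So $\mathcal A_k$ is open. We show that it contains every finitely generated $H\in\mathcal S$, and is therefore dense.

By Lemma \ref{lem:shadow}(4), $\sum_{h\in H}w(h)<\infty$. By quasiconvexity, there is $r'$ such that each point of $\Lambda(H)$ lies in infinitely many $\Oc_{r'}(h)$ with $h\in H$. Hence $\mu(\Lambda(H))=0$. If $\xi\notin\Lambda(H)$, then by Lemma \ref{lem:gromov} the products $[h,\gamma_n(\xi)]$ are bounded by some $C_\xi$, for all $h\in H$ and all $n$. So $\dist(\gamma_n(\xi),H)\ge|\gamma_n(\xi)|-C_\xi$, and $H\in\mathcal A_k$.

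By Baire's theorem, $\bigcap_k(\mathcal A_k\cap\mathcal B_k)$ is a dense $G_\delta$ set. Its members are recurrent, and they satisfy \eqref{eq:escape} by Borel--Cantelli. Finally, if $\xi\in\SM(\Gamma)$, then Corollary \ref{cor:near}, applied in $\Gamma_0$, gives $\dist(\gamma_n(\xi),\Gamma)=o(|\gamma_n(\xi)|)$. So \eqref{eq:escape} forces $\mu(\SM(\Gamma))=0$.
\end{proof}

\begin{rmk}\label{rmk:zariski}
Every $G$ contains a Zariski dense Schottky group $\Gamma_0$ \cite{Be}, which we may take to be $P_\theta$-Anosov. Its commutator subgroup is Zariski dense, and so contains a finitely generated Zariski dense subgroup $H$ \cite[Theorem 3]{Ti}. The members of $\mathcal S$ containing $H$ form a nonempty open set. Hence both kinds of groups in Theorem \ref{thm:generic} can be taken Zariski dense in $G$.
\end{rmk}

\section{A Geometric Interpretation}

Let $X=\Hy^n$. After rescaling we may assume that $|g|=\phi(\kappa(g))=d(o,go)$. Every non-elementary discrete group is transverse, and $\beta_\xi$ is the Busemann function, up to sign. Here
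\[
\SM(\Gamma)=\{\xi:d(\xi_t,\Gamma o)=o(t)\}.
\]
Indeed, the inclusion $\supset$ follows from Lemma \ref{lem:ray}(2), applied to the integer points of $[o,\xi)$. For the other inclusion, \eqref{eq:along} says that the points of an $a$-ray are sublinearly spaced and sublinearly close to $[o,\xi)$.

\begin{cor}\label{cor:sullivan}
For every $n\ge2$ there is a Zariski dense discrete group $\Gamma<\mathrm{Isom}^+(\Hy^n)$ of divergence type such that
\[
\limsup_{t\to\infty}d(\xi_t,\Gamma o)/t=1\quad\text{for $\mu$-almost every }\xi.
\]
For $n=2$, one can take $\Gamma$ inside any torsion free cocompact lattice, with $\delta=1$ and $\mu$ the Lebesgue measure.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:generic} and Remark \ref{rmk:zariski} to a Schottky group, or Theorem \ref{thm:generic} to the lattice. The points $\gamma_k(\xi)o$ stay boundedly close to $[o,\xi)$, so \eqref{eq:escape} gives the limit.
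\end{proof}

In this setting the defect can be replaced by the height that an excursion reaches at linear speed,
\[
H_\eps(h)=\Bigl\lceil\max_{x\in[o,ho]}\bigl(d(x,\Gamma o)-\eps\,d(o,x)\bigr)\Bigr\rceil.
\]

\begin{cor}\label{cor:rankone}
Let $\Gamma<\mathrm{Isom}^+(\Hy^n)$ be non-elementary, discrete and of divergence type, and let $R,N$ be as in Theorem \ref{thm:main}. Then \eqref{eq:sullivan} holds if and only if
\[
\sum_{h\in\Ec_{R,N}}e^{-\delta d(o,ho)}\,W\bigl(H_\eps(h)\bigr)<\infty\quad\text{for every }\eps>0.
\]
Otherwise $\limsup d(\xi_t,\Gamma o)/t>0$ for almost every $\xi$.
\end{cor}

\begin{proof}
Suppose that all these series converge. Then $H_\eps(h_{k+1})=o(t_k)$ almost surely. This follows from $t_{k+1}\sim t_k$ in case (a) of Lemma \ref{lem:dich}, and from Proposition \ref{prop:conv} in case (b). For $t_k\le t\le t_{k+1}$, the point $\xi_t$ is boundedly close to $[g_ko,g_{k+1}o]$. Hence $d(\xi_t,\Gamma o)\le\eps t+H_\eps(h_{k+1})+C$, and \eqref{eq:sullivan} follows.

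Suppose that the series diverges for some $\eps$. Take $\xi$ and pairs $(g,h)$ from Proposition \ref{prop:div}. Some $x\in[go,gho]$ satisfies
\[
d(x,\Gamma o)\ge\eps\,d(go,x)+|g|-C\ge\min\{\eps,1\}\,d(o,x)-C.
\]
These points $x$ are boundedly close to $[o,\xi)$ and tend to infinity. So $\limsup d(\xi_t,\Gamma o)/t>0$ on a set of positive measure. This condition is $\Gamma$-invariant, so it holds almost everywhere.
\end{proof}

\end{document}
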